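# Sharp detection boundaries for sparse single-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Zhao and Liu showed that a sparse single-index signal is detectable when its generalized signal-to-noise ratio is of larger order than $(s\log p\wedge\sqrt p)/n$. Their proof assumes that a bounded number of slices resolves the link. We find the non-asymptotic minimax rate as a function of $n,p,s$ and the number $K$ of slices needed, with unknown sparsity and unknown covariance. For isotropic design we also find the exact constant in the sparse regime. It is the Ingster–Donoho–Jin boundary with $(p,s)$ replaced by $(p/K,s/K)$. For additive Gaussian noise we remove every assumption on the link, at an additive cost of at most order $\log^2n/n$. A cost of order $\log n/n$ is unavoidable.

## 1. Setting and results

### 1.1 The problem

We observe $n$ independent copies of $(x,y)$, where $x\sim N(0,\Sigma)$ in $\mathbb R^p$. The matrix $\Sigma$ is unknown and satisfies $\nu I\preceq\Sigma\preceq I$. Thus an upper bound on $\|\Sigma\|$ is known, and we scale it to one.

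Under the null, $y$ is independent of $x$ and has an arbitrary law. Under the alternative,
$$y=f(z,\xi),\qquad z=\beta^\top x,\qquad \|\beta\|_0\le s,\qquad \operatorname{Var}z=1,$$
where $f$ is unknown and $\xi\sim N(0,1)$ is independent of $x$. The signal strength is $\lambda=\operatorname{Var}\mathbb E[z\mid y]$.

Put $\eta=\Sigma\beta$, $S=\operatorname{supp}\beta$ and $\Gamma=\Sigma-\eta\eta^\top$. Then $x-\eta z\sim N(0,\Gamma)$ is independent of $(z,y)$. Since $\beta^\top\eta=1$,
$$\|\eta\|\le1,\qquad \|\beta\|^2\le1/\nu,\qquad \|\eta_S\|^2\ge\nu. \tag{1}$$
The generalized signal-to-noise ratio of [1] is $\|\eta\|^2\lambda\in[\nu\lambda,\lambda]$.

Let $U\sim\mathrm{Unif}(0,1)$ be the probability integral transform of $y$, with ties broken at random. Define
$$\lambda_K=\operatorname{Var}\mathbb E\big[z\mid\lceil KU\rceil\big],\qquad \chi_K=\operatorname{Var}\mathbb E\big[\xi\mid\lceil K\Phi(\xi)\rceil\big].$$
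Here $\chi_2=2/\pi$ and $\chi_K\to1$.

Some regularity of the link is necessary. Let $y$ be a uniformly random relabelling of $\lceil N\Phi(z)\rceil$. Then $\lambda=\chi_N\to1$ as $N\to\infty$, but the mixture law of the sample is within total variation $n^2/N$ of a null law. We assume only the **slice condition** $\lambda_K\ge\lambda/2$. For a fixed $K$, it follows from the sliced stability used in the proofs of [1], and also from the weak sliced stability used in [2].

Let $\mathcal R(r)$ be the minimax sum of the two error probabilities over alternatives with $\lambda_K\ge\max(r,\lambda/2)$. Write
$$L=s\log(ep/s),\qquad \ell_K=s\log\big(1+\sqrt{pK}/s\big).$$

### 1.2 Previous results

**Single-index models.** Theorem 1 of Lin, Zhao and Liu [1] gives a consistent test when $\lambda\gg(s\log p\wedge\sqrt p)/n$. It needs a fixed number of slices, a row-sparse $\Sigma$, and $s^2\log^2p\wedge p=o(n)$. The test uses $s$ and $\operatorname{tr}\Sigma$, and adaptation to $s$ is posed as an open problem. Their Theorem 2 adds the rate $n^{-1/2}$ for additive noise, under further conditions on the link. I know of no later improvement of these boundaries. Cai, Guo, Li and Tan [3] study the null distribution and power of a score-type test.

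**Linear and generalized linear models.** Ingster, Tsybakov and Verzelen [4] and Arias-Castro, Candès and Plan [5] found the exact constant for linear regression, extending [6, 7]. Carpentier et al. [8] obtained the non-asymptotic rate $\ell_1/n$ for $p<n$ and isotropic design. Hung [9] treats unknown error laws and generalized linear models under privacy constraints, up to logarithmic factors.

**Matrix models.** The two terms in our rate have counterparts in sparse principal component detection [10, 11] and in the submatrix detection rates of Knight and Chhor [12].

### 1.3 New results

**Theorem 1 (minimax rate).** For $\varepsilon\in(0,1)$ there are $c,C>0$, depending only on $\varepsilon$ and $\nu$, such that the following holds for all $1\le s\le p$ and $2\le K\le cn$. Put
$$r^*=\frac{s\log(1+\sqrt{pK}/s)+\sqrt{Ks\log(ep/s)}}{n}.$$

- If $r\le c(r^*\wedge1)$, then $\mathcal R(r)\ge1-\varepsilon$, even when $\Sigma=I$ is known.
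- If $r\ge Cr^*$, then $\mathcal R(r)\le\varepsilon$, by a test that does not use $s$, $\Sigma$ or $f$.

If $K\le L$, the test need not use $K$. If $K\le K_0\log(ep)$, a polynomial-time test suffices, with $C$ depending also on $K_0$.

For fixed $K$ we have $r^*\asymp\ell_1/n$. This follows from $\ell_K\le\sqrt K\ell_1$, $L\le p\wedge(s^2+2\ell_1)$ and $\ell_1\ge(s\wedge\sqrt p)\log2$.

So Theorem 1 solves the adaptation problem of [1], and removes both row sparsity and the condition relating $n,p,s$. It also improves the rate by an unbounded factor near $s=\sqrt p/\log p$, where $\ell_1\asymp\sqrt p\log\log p/\log p$. In particular, the boundary stated in [1] is not a necessary condition there.

For $0\le\kappa<\gamma<(1+\kappa)/2$, put $\bar\gamma=\gamma-\kappa$, $\bar\kappa=1-\kappa$, and
$$\rho(\gamma,\kappa)=\begin{cases}2\big(\sqrt{\bar\kappa}-\sqrt{\bar\gamma}\big)^2,&4\bar\gamma\le\bar\kappa,\\ \bar\kappa-2\bar\gamma,&4\bar\gamma>\bar\kappa.\end{cases}$$

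**Theorem 2 (exact constant).** Let $\Sigma=I$ and $p,K\to\infty$, with $s=p^{\gamma+o(1)}$, $K=p^{\kappa+o(1)}$ and $s\log p=o(n)$. Then
$$\mathcal R\Big(\rho'\,\frac{s\log p}{n}\Big)\longrightarrow\begin{cases}1,&\rho'<\rho(\gamma,\kappa),\\0,&\rho'>\rho(\gamma,\kappa).\end{cases}$$
One test, using none of $s,K,f$, attains this boundary for all such $(\gamma,\kappa)$.

The value $\rho(\gamma,0)$ is the linear-model constant of [4, 5]. In the setting of [1], an unknown link therefore costs nothing, even in the constant.

**Corollary.** Let $\Sigma=I$, $s=p^{\gamma+o(1)}$ with $0<\gamma<1/2$, and $s\log p=o(n)$. Consider a class of alternatives that contains the linear models and on which $\lambda_K/\lambda\to1$ uniformly as $K\to\infty$. (Sliced stability gives this convergence.) The exact boundary for $\lambda$ is $\rho(\gamma,0)s\log p/n$, and it is attained adaptively in polynomial time.

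In the **additive model**, the null is that $y\sim N(0,1)$ is independent of $x$. The alternative is $y=f(z)+\xi$ with $\lambda\ge r$, where $f$ is *any measurable function*. Call the minimax risk $\mathcal R_{\rm add}(r)$, and put $r_{\rm lin}=(\ell_1\wedge\sqrt n)/n$.

**Theorem 3 (arbitrary additive links).** Let $n\ge2$ and $\varepsilon\in(0,1)$.

1. There are $c,C>0$, depending only on $\varepsilon$ and $\nu$, such that
$$\mathcal R_{\rm add}\Big(c\big(r_{\rm lin}+\tfrac{\log n}{n}\big)\Big)\ge1-\varepsilon,\qquad \mathcal R_{\rm add}\Big(C\big(r_{\rm lin}+\tfrac{\log^2n}{n}\big)\Big)\le\varepsilon .$$
2. Under the slice condition with fixed $K$, the term $\log^2n/n$ can be deleted from the upper bound, with $C$ depending also on $K$.
3. If $\Sigma=I$, $s=p^{\gamma+o(1)}$ with $0<\gamma<1/2$, and $\log^2n\ll s\log p\ll\sqrt n$, the exact boundary is $\rho(\gamma,0)s\log p/n$.

The tests run in polynomial time and do not use $s$, $\Sigma$ or $f$.

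The bounds in part 1 match whenever $\ell_1\gtrsim\log^2n$. Below that level, a gap of at most a factor $\log n$ remains.

The proofs use sample splitting as in Cox [13], a scan over thresholds in the spirit of higher criticism [7], sparse eigenvalues as in [1, 10], and truncated second moments as in [6, 14]. Running times treat the nets below as precomputed.

## 2. Two lemmas

Sort $N$ observations by $U$, that is, by $y$ with random tie-breaking. Cut them into $H\le N$ consecutive slices of nearly equal size, so that each size lies in $[N/(2H),2N/H]$. Let $\Omega$ be the $N\times H$ matrix whose columns are the normalized slice indicators. Put
$$\Pi=\Omega\Omega^\top,\qquad Q=\Pi-\operatorname{diag}\Pi,\qquad \mathbf z=(z_1,\dots,z_N)^\top.$$
Note that $\|\Omega^\top\mathbf z\|^2\ge\mathbf z^\top Q\mathbf z$.

**Lemma 1.** For each $\varepsilon>0$ there is an integer $M\ge2$ with the following property. If $\lambda_K\ge\lambda/2$, $MK\le H\le N/M$ and $N\lambda_K\ge M\sqrt H$, then
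$$\mathbb P\big(\mathbf z^\top Q\mathbf z\ge(1-\varepsilon)N\lambda_K\big)\ge1-\varepsilon.$$

*Proof.* By Markov's inequality, it suffices to prove
$$\mathbb E(N\lambda_K-\mathbf z^\top Q\mathbf z)_+\le C\Big\{N\lambda\big(\sqrt{K/H}+H/N\big)+\sqrt{N\lambda}\,H^{1/4}+\sqrt H\Big\}. \tag{2}$$

Given $U_1,\dots,U_N$, the $z_i$ are independent, with means $m_i$ and variances $v_i$. We have $\mathbb Em_i^2=\lambda$ and $\mathbb Ev_i^2\le\mathbb Ez^4=3$. Since $Q$ has zero diagonal, $\mathbf z^\top Q\mathbf z$ has conditional mean $m^\top Qm$ and conditional variance
$$4\sum_i(Qm)_i^2v_i+2\sum_{i,j}Q_{ij}^2v_iv_j .$$

Put $V=(2H/N)\sum_iv_i^2$, so $\mathbb EV\le6H$. The second sum is at most $V$, because $\sum_jQ_{ij}^2\le2H/N$. For the first sum, $(Qm)_i^2$ is at most the average of $m_j^2$ over the slice of $i$, and every slice average of the $v_i$ is at most $\sqrt V$. So that sum is at most $\|m\|^2\sqrt V$. Hence
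$$\mathbb E|\mathbf z^\top Q\mathbf z-m^\top Qm|\le2\sqrt{N\lambda}\,(6H)^{1/4}+\sqrt{12H}.$$
Also $m^\top Qm\ge\|\Pi m\|^2-(2H/N)\|m\|^2$. It remains to bound $\|\Pi m\|^2$ from below.

Call $\{\lceil KU\rceil=k\}$ cell $k$, and let $a_k$ be the mean of $z$ on it. Then $\sum_ka_k^2=K\lambda_K$. Put $\bar m_i=a_{\lceil KU_i\rceil}$. Let $w$ agree with $\bar m$ on slices contained in one cell, and vanish on the other slices. Then $\Pi w=w$. Each cell meets at most two slices not contained in it, so $\|\bar m-w\|^2\le4NK\lambda_K/H$. Moreover,
$$\|\Pi m\|^2\ge2m^\top w-\|w\|^2\ge\sum_i\bar m_i(2m_i-\bar m_i)-2\|m\|\,\|\bar m-w\|.$$

The last term has mean at most $4N\lambda\sqrt{K/H}$. The sum has i.i.d. terms with mean $\lambda_K$. Their second moment is at most $4K\lambda^2$, because $\bar m_i^2\le K\lambda$ and $\mathbb E(2m_i-\bar m_i)^2=4\lambda-3\lambda_K$. So the sum has standard deviation at most $2\lambda\sqrt{NK}\le2N\lambda\sqrt{K/H}$. This proves (2). ∎

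Let $\operatorname{st}_t(u)=\operatorname{sgn}(u)(|u|-t)_+$, applied coordinatewise. For a covariance matrix $\Gamma\preceq I$, put $\sigma_k^2=\Gamma_{kk}$ and $\mu_k(u)=\mathbb E\operatorname{st}_t(u+\sigma_k\xi)$. The function $\mu_k$ is odd. It is convex on $[0,\infty)$, since its derivative $\mu_k'(u)=\mathbb P(|u+\sigma_k\xi|>t)$ is nondecreasing there.

**Lemma 2.** Let $Y\sim N(\theta,\Gamma)$, $G=\operatorname{st}_t(Y)$ and $\mathcal E=\mathbb E\,\theta^\top G=\sum_k\theta_k\mu_k(\theta_k)$. Then:

- (a) $\theta_k\mu_k(\theta_k)\ge|\theta_k|(|\theta_k|-t)_+\ge(\theta_k^2-t^2)_+/2$.
- (b) $\mathbb E\|G\|^2\le\mathcal E+pe^{-t^2/2}$.
- (c) $\operatorname{Var}(\theta^\top G)\le\sum_k\theta_k^2\,\mathbb P(|Y_k|>t)$.

*Proof.* Part (a) follows from $\operatorname{st}_t(u)\ge u-t$ and $\mu_k\ge0$ on $[0,\infty)$.

For (b), the derivative of $u\mapsto\mathbb E\operatorname{st}_t(u+\sigma_k\xi)^2$ is $2\mu_k(u)$. Its value at zero is at most $2\int_0^\infty u^2\phi(u+t)\,du\le e^{-t^2/2}$. Convexity gives $2\int_0^{|\theta_k|}\mu_k\le\theta_k\mu_k(\theta_k)$. Now sum over $k$.

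Part (c) is the Gaussian Poincaré inequality. ∎

## 3. Upper bounds

### 3.1 The threshold test

Fix a level $\alpha$ and integers $H,d\ge2$ with $Hd\le n$. Split the sample into parts of sizes $n-\lfloor n/d\rfloor$ and $\lfloor n/d\rfloor$. Cut each part into $H$ slices, and form the $p\times H$ matrices
$$A=X_1^\top\Omega_1,\qquad B=X_2^\top\Omega_2,$$
where $X_1,X_2$ are the two design matrices.

Take a $1/d$-net of the unit sphere in $\mathbb R^H$ with at most $(3d)^H$ points. For each net point $v$ and integer $0\le j\le\lceil2\log(pH)\rceil$, set
$$G=\operatorname{st}_{\sqrt j}(Av),\qquad T_{v,j}=\|B^\top G\|/\|G\|\qquad(0/0=0).$$
The test $\psi_{H,d}$ rejects if, for some $v$ and $j$,
$$T_{v,j}>\sqrt H+\sqrt{2\{H\log(3d)+2\log(Hd(j+2))+\log(1/\alpha)\}}. \tag{3}$$
Let $\psi^*=\max_{H,d}\psi_{H,d}$.

**Level.** Under the null, condition on the slices and on $X_1$. If $G\ne0$, then $B^\top G/\|G\|\sim N(0,\sigma^2I_H)$ with $\sigma\le1$. By Gaussian concentration and a union bound, $\psi^*$ has level at most $\alpha\sum_{H,d,j}(Hd(j+2))^{-2}\le\alpha$.

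**Power.** Under an alternative, condition on all $(z_i,U_i)$. Then
$$A=\eta a^\top+W_1,\qquad B=\eta b^\top+W_2,\qquad a=\Omega_1^\top\mathbf z_1,\quad b=\Omega_2^\top\mathbf z_2,$$
and all columns of $W_1,W_2$ are independent $N(0,\Gamma)$. Choose a net point with $\zeta:=a^\top v\ge(1-1/d)\|a\|$. Lemma 2 applies to $Av$, with $\theta=\zeta\eta$ and $t=\sqrt j$. Projecting $B^\top G$ on $b$ gives
$$T_{v,j}\ge\frac{\|b\|}{\zeta}\,\frac{\theta^\top G}{\|G\|}+\xi',$$
where, given $G$, the variable $\xi'$ is centred with variance at most one.

Suppose that, for some $w>0$,
$$\mathcal E\ge w\zeta^2,\qquad \operatorname{Var}(\theta^\top G)\le\varepsilon\mathcal E^2/4. \tag{4}$$
With probability at least $1-3\varepsilon$ we then have $\theta^\top G\ge\mathcal E/2$, $\|G\|^2\le(\mathcal E+pe^{-j/2})/\varepsilon$ and $\xi'\ge-\varepsilon^{-1/2}$. On this event,
$$\big(T_{v,j}+\varepsilon^{-1/2}\big)^2\ge\frac\varepsilon8\,\|b\|^2\min\Big\{w,\ \frac{w^2\zeta^2e^{j/2}}p\Big\}. \tag{5}$$

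### 3.2 The upper bound in Theorem 1

It suffices to obtain risk $O(\varepsilon)$ for $\varepsilon\le1/2$. Take $\alpha=\varepsilon$ and $H=MK$, with $M$ from Lemma 1. Put $R=n\lambda_K$. We first show that
$$\psi_{H,2}\text{ has power at least }1-5\varepsilon\quad\text{if }R\ge C(K+\ell_K). \tag{6}$$

Since $K\le cn$, Lemma 1 applies to both halves. So $\|b\|^2\ge R/6$ and $\zeta^2\ge R/24$ with probability at least $1-2\varepsilon$.

Put $u=\sqrt{pK}/s$. If $u\le1$, take $j=0$; then $\ell_K\ge\sqrt{pK}\log2$. If $u>1$, take $j=\lceil4\log u\rceil$; then $j+1\le7\log(1+u)$ and $e^{j/2}\ge u^2$. In both cases,
$$sj\le7\ell_K,\qquad \ell_K^2e^{j/2}/p\ge K(j+1)^2/49.$$

For large $C$, Lemma 2(a) and (1) give $\mathcal E\ge(\nu\zeta^2-sj)/2\ge\nu\zeta^2/4$. Lemma 2(c) bounds the variance by $\zeta^2$. So (4) holds with $w=\nu/4$. By increasing $C$, the right side of (5) can be made an arbitrarily large multiple of $K+j$. The squared critical value in (3) is $O(K+j)$. This proves (6).

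If $K\le K_0L$, then $K\le\sqrt{K_0KL}$, so (6) gives the required rate for $\psi_{H,2}$, and hence for $\psi^*$. The net has at most $6^{MK}$ points and $L\ge\log(ep)$, which proves the running-time claim.

Now let $K>L$. Cut the whole sample into $H$ slices. Put $x_k=k\log(18ep/k)+\log(2/\alpha)$. Reject if, for some $k\le p$ and some index set $I$ of size $k$,
$$\|X_I^\top QX_I\|>4\sqrt{Hx_k}+4x_k.$$

The matrix $Q$ has zero diagonal, $\|Q\|\le1$ and $\|Q\|_F^2\le H$. Under the null, the Gaussian chaos inequality [15, Example 2.12] therefore gives, for each unit vector $v$,
$$\mathbb P\big(|v^\top X^\top QXv|>2\sqrt{Hx}+2x\big)\le2e^{-x}.$$
The norm of a symmetric $k\times k$ matrix is at most twice the maximum absolute value of its quadratic form over a $1/4$-net, which has at most $9^k$ points. Since $\binom pk\le(ep/k)^k$, the level is at most $\sum_k2^{-k}\alpha\le\alpha$.

Under the alternative, Lemma 1 and (1) give
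$$\|X_S^\top QX_S\|\ge\mathbf z^\top Q\mathbf z/\|\beta\|^2\ge\nu R/2$$
with probability at least $1-\varepsilon$. The critical value is $O(\sqrt{KL})$, so the test rejects when $R\ge C\sqrt{KL}$. ∎

### 3.3 The upper bound in Theorem 2

Take $\alpha=1/p$. We show that $\psi_{H,d}$ has power tending to one whenever
$$H/K\to\infty,\qquad d\to\infty,\qquad Hd/K=p^{o(1)}.$$
The same then holds for $\psi^*$. This argument does not need $K\to\infty$, and all its estimates are uniform over the alternative.

Write $\rho=\rho(\gamma,\kappa)$ and fix $\rho<\rho_1<\rho_2<\rho'$. Because $\gamma>\kappa$, Lemma 1 applies to both parts of the sample, for any fixed $\varepsilon$ and large $p$. With probability tending to one,
$$\zeta^2\ge\rho_2s\log p,\qquad \|b\|^2\ge p^{\gamma-o(1)}.$$

**Choice of threshold.** There is $q\in(0,1]$ such that $\Delta=(\sqrt q-\sqrt{\rho_1/2})_+^2$ satisfies
$$\gamma-\Delta>\kappa,\qquad 2(\gamma-\Delta)+q-1>\kappa. \tag{7}$$
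If $4\bar\gamma\le\bar\kappa$, take $q=\bar\kappa$. Both inequalities reduce to $\Delta<\bar\gamma$, which holds because $\rho_1>\rho$. Otherwise take $q=2\rho$. Then $\Delta<\rho/2<\bar\gamma$ and $2(\bar\gamma-\Delta)+q>2\bar\gamma+\rho=\bar\kappa$. Set $j=t^2=\lfloor2q\log p\rfloor$.

**Mean.** Since $\Sigma=I$, we have $\theta=\zeta\beta$ and $\sigma_k^2=1-\theta_k^2/\zeta^2$. If $|\theta_k|>2t$, Lemma 2(a) gives $\theta_k\mu_k(\theta_k)\ge\theta_k^2/2$. If $|\theta_k|\le2t$, then $\sigma_k^2=1-O(1/s)$.

Put $a_1=\sqrt{\rho_1\log p}$. For $a_1\le|\theta_k|\le2t$, monotonicity of $\mu_k'$ gives
$$\mu_k(|\theta_k|)\ge\mu_k'(a_1-1)\ge1-\Phi\big((t-a_1+1)/\sigma_k\big)=p^{-\Delta+o(1)}.$$
So $\theta_k\mu_k(\theta_k)\ge\theta_k^2p^{-\Delta-o(1)}$ whenever $|\theta_k|\ge a_1$. The squares of these coordinates sum to at least $\zeta^2-sa_1^2\ge(1-\rho_1/\rho_2)\zeta^2$. Hence $\mathcal E\ge\zeta^2p^{-\Delta-o(1)}$.

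**Variance.** Let $|\theta_k|\le2t$. The inequality $\phi(x)\le(1+x_+)(1-\Phi(x))$ gives $\mu_k''\le Ct\mu_k'$ on $[0,\infty)$. So, for $0\le u\le2t$,
$$u\mu_k'(u)=\int_0^u\big(\mu_k'(x)+x\mu_k''(x)\big)\,dx\le Ct^2\mu_k(u).$$
For the other coordinates, $\theta_k^2\le2\theta_k\mu_k(\theta_k)$. By Lemma 2(c), $\operatorname{Var}(\theta^\top G)\le Ct^2\mathcal E$. This is $o(\mathcal E^2)$ because $\gamma>\Delta$.

Thus (4) eventually holds for any fixed $\varepsilon$, with $w=p^{-\Delta-o(1)}$. By (5) and (7), $T_{v,j}^2\ge p^{\kappa+\delta}$ with probability tending to one, for some $\delta>0$. The squared critical value is $p^{\kappa+o(1)}$. ∎

For the upper bound in the Corollary, take $H=d=\lceil\log\log p\rceil$ and $K=\lceil\sqrt H\rceil$. The net then has $p^{o(1)}$ points.

## 4. Lower bounds

### 4.1 A mixture of signed linear models

Let $\Sigma=I$, $J\ge1$ and $0<\tau\le1/2$. Draw $\beta$ with a uniform support of size $s$ and independent entries $\pm s^{-1/2}$ on it. Independently, draw $\sigma$ uniformly from $\{\pm1\}^J$. Given $(\beta,\sigma)$, one observation is $(x,k,g)$, where $k$ is uniform on $\{1,\dots,J\}$, independent of $(x,\xi)$, and
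$$g=\sigma_k\big(\sqrt\tau\,z+\sqrt{1-\tau}\,\xi\big).$$
Let $\bar P$ be the mixture law of $n$ observations. Let $P_0$ be the law under which $x,k,g$ are independent with the same marginals.

**Proposition 3.**

1. For each $\varepsilon>0$ there is $c>0$ such that $\operatorname{TV}(\bar P,P_0)\le\varepsilon$ whenever $J\le n$ and $n\tau\le c\max(\ell_J,\sqrt{JL})$.
2. Let $s=p^{\gamma+o(1)}$ and $J=p^{\kappa+o(1)}$, with $0\le\kappa<\gamma<(1+\kappa)/2$. If $n\tau=\rho_1s\log p=o(n)$ and $0<\rho_1<\rho(\gamma,\kappa)$, then $\operatorname{TV}(\bar P,P_0)\to0$.

**Preliminaries.** Let $D,D'$ be symmetric matrices of norm less than one. Under $N(0,I)$, the likelihood ratios of $N(0,I+D)$ and $N(0,I+D')$ have inner product
$$\det(I-DD')^{-1/2}, \tag{8}$$
by direct Gaussian integration.

Let $\Lambda_{\beta,\sigma}$ be the likelihood ratio of the sample with respect to $P_0$. For two independent draws from the prior, put
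$$u=\beta^\top\beta',\qquad v=\sigma^\top\sigma'/J,\qquad N=|S\cap S'|.$$
For one observation and fixed $k$, (8) gives the inner product $(1-\tau u\sigma_k\sigma'_k)^{-1}$. Averaging over $k$,
$$\mathbb E_0\Lambda_{\beta,\sigma}\Lambda_{\beta',\sigma'}=\Big(\frac{1+\tau uv}{1-\tau^2u^2}\Big)^n\le\exp(n\tau uv+2n\tau^2u^2). \tag{9}$$

The variables $u$ and $v$ are independent. As an average of independent signs, $v$ satisfies
$$\mathbb Ee^{tv}\le e^{t^2/(2J)},\qquad \mathbb Ee^{cJv^2}\le(1-2c)^{-1/2}\quad(0\le c<1/2). \tag{10}$$
By Hoeffding's comparison of sampling with and without replacement [16, Theorem 4], $N$ is dominated in convex order by $\mathrm{Bin}(s,s/p)$. So, for $w\ge1$ and real $t$,
$$\mathbb Ew^N\le\exp\{(s^2/p)(w-1)\},\qquad \mathbb Ee^{tu}\le\exp\{(s^2/p)(\cosh(t/s)-1)\}. \tag{11}$$

We also need the following bound, a version of Lemma 1 of [11]:
$$\mathbb Ee^{cLu^2}\le1+16c\qquad(0\le c\le1/8). \tag{12}$$
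To prove it, put $l=\log(ep/s)$. For $|x|\le l/2$,
$$(s/p)(\cosh x-1)\le e^{1-l/2}x^2/2\le x^2/l.$$
So $\mathbb Ee^{tu}\le e^{t^2/L}$ for $|t|\le L/2$. As $|u|\le1$, Chernoff's bound gives $\mathbb P(Lu^2>x)\le2e^{-x/4}$ for all $x\ge0$. Integration gives (12).

**Proof of part 1.** We have $1+\sqrt{pJ}/s\le(1+\sqrt{p/s})(1+\sqrt{J/s})$, so $\ell_J\le L+\sqrt{JL}$. Hence $n\tau\le2c\max(L,\sqrt{nL})$. Together with $\tau\le1/2$, this gives $n\tau^2\le cL$ for $c\le1/4$. For small $c$, (9), (12) and Cauchy–Schwarz give
$$\big(1+\chi^2(\bar P\|P_0)\big)^2\le(1+64c)\,\mathbb Ee^{2n\tau uv}.$$

If $n\tau\le c\sqrt{JL}$, then (10) and (12) bound the last expectation by $\mathbb Ee^{2c^2Lu^2}\le1+32c^2$.

If $n\tau\le c\ell_J$, put $x=2n\tau/s$. Then $e^x-1\le(1+\sqrt{pJ}/s)^{2c}-1\le2c\sqrt{pJ}/s$. Therefore
$$\cosh(xv)-1\le v^2(\cosh x-1)\le v^2(e^x-1)^2/2\le2c^2v^2pJ/s^2.$$
By (11) and (10), the expectation is at most $(1-4c^2)^{-1/2}$.

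In both cases the $\chi^2$ divergence tends to zero with $c$. ∎

**Proof of part 2.** Put $a^2=n\tau/s=\rho_1\log p$ and $\Lambda_\sigma=\mathbb E_\beta\Lambda_{\beta,\sigma}$.

*Step 1: truncation for fixed signs.* We construct $0\le\tilde\Lambda_\sigma\le\Lambda_\sigma$ such that, for some $\delta>0$ and uniformly in $\sigma$,
$$\mathbb E_0\tilde\Lambda_\sigma\to1,\qquad \mathbb E_0\tilde\Lambda_\sigma^2\le\exp(Jp^{-\delta}). \tag{13}$$

The function
$$x\mapsto2\bar\gamma-\bar\kappa+x-\big(\sqrt{x/2}-\sqrt{\bar\gamma}\big)_+^2$$
equals $2\bar\gamma-\bar\kappa+x$ for $x\le2\bar\gamma$, and $(\sqrt{x/2}+\sqrt{\bar\gamma})^2-\bar\kappa$ for larger $x$. It is strictly increasing and vanishes at $\rho(\gamma,\kappa)$. So we can fix $\delta>0$ with
$$2\bar\gamma-\bar\kappa+\rho_1-\big(\sqrt{\rho_1/2}-\sqrt{\bar\gamma+3\delta}\big)_+^2<-3\delta. \tag{14}$$
Put $b=\sqrt{2(\bar\gamma+3\delta)\log p}$.

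Condition on the $(k_i,g_i)$, and let $\mathbf g=(\sigma_{k_i}g_i)_{i\le n}$. Multiply $X$ on the left by an orthogonal matrix with first row $\mathbf g^\top/\|\mathbf g\|$. This preserves $P_0$. Under $(\beta,\sigma)$ the new rows are independent. The first is
$$Y\sim N\big(\sqrt\tau\|\mathbf g\|\beta,\ I-\tau\beta\beta^\top\big),$$
and the others are $N(0,I-\tau\beta\beta^\top)$.

Replace the law of $Y$ by $N(\sqrt{n\tau}\,\beta,I)$. Only the component along $\beta$ changes, and $\mathbb E\big|\|\mathbf g\|-\sqrt n\big|\le\sqrt2$. So the joint law moves by $O(\sqrt\tau)=o(1)$ in total variation. With $Y_j^\beta=\operatorname{sgn}(\beta_j)Y_j$, the modified likelihood ratio is
$$Z_\beta\prod_{j\in S}\exp(aY_j^\beta-a^2/2), \tag{15}$$
where $Z_\beta$ depends only on the other rows. By (8) and $u^2\le N/s$,
$$\mathbb E_0Z_\beta Z_{\beta'}=(1-\tau^2u^2)^{-(n-1)/2}\le e^{\tau a^2N}.$$

Restrict (15) to the event
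$$a\sum_{j\in S}(Y_j^\beta-a-b)_+\le Jp^{-2\delta},$$
and call its average over $\beta$ $\Lambda'_\sigma$. Under the modified law, the left side has mean at most $ase^{-b^2/2}=o(Jp^{-2\delta})$. The event therefore has probability tending to one, and $\mathbb E_0|\Lambda_\sigma-\Lambda'_\sigma|\to0$.

On this event, the product in (15) is at most $\exp(Jp^{-2\delta})\prod_{j\in S}h(Y_j^\beta)$, where
$$h(x)=\exp\{a\min(x,a+b)-a^2/2\}.$$
Clearly $\mathbb Eh(\xi)\le1$. With $m=\min(2a,a+b)$, we have $2a\min(x,a+b)\le mx+(2a-m)(a+b)$. This gives
$$\mathbb Eh(\xi)^2\le w_0:=\exp\{a^2-(a-b)_+^2/2\}.$$
Apply Cauchy–Schwarz to each coordinate in $S\cap S'$, and then use (11):
$$\mathbb E_0(\Lambda'_\sigma)^2\le\exp\{2Jp^{-2\delta}+(s^2/p)w_0e^{\tau a^2}\}\le\exp(3Jp^{-2\delta}).$$
The last inequality holds for large $p$, by (14) and $\tau\to0$. Thus $\tilde\Lambda_\sigma=\min(\Lambda_\sigma,\Lambda'_\sigma)$ satisfies (13).

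*Step 2: averaging over signs.* Put $\tilde\Lambda=\mathbb E_\sigma\tilde\Lambda_\sigma$. It suffices to show $\mathbb E_0\tilde\Lambda^2\le1+o(1)$. Indeed, this gives $\tilde\Lambda\to1$ in $L^2(P_0)$, while $d\bar P/dP_0-\tilde\Lambda$ is nonnegative with mean $o(1)$.

If $\kappa=0$, the bound is immediate from (13). Let $\kappa>0$. For pairs of signs with $|v|>a^{-2}$, use Cauchy–Schwarz, (13) and (10). Their contribution is at most
$$2\exp\{-J/(2a^4)+Jp^{-\delta}\}\to0.$$

For the other pairs, discard the truncation and use (9). Their contribution is at most
$$\big(\mathbb Ee^{4n\tau^2u^2}\big)^{1/2}\big(\mathbb E\big[e^{2n\tau uv}\mathbf 1_{|v|\le a^{-2}}\big]\big)^{1/2}.$$
The first expectation tends to one by (12), since $n\tau^2=o(L)$. By (11) and $\cosh x-1\le x^2$ for $|x|\le2$, the second is at most $\mathbb E\exp(4s^2a^4v^2/p)$. This tends to one by (10), since $2\gamma<1+\kappa$ implies $s^2a^4/p=o(J)$. ∎

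### 4.2 The lower bounds in Theorems 1 and 2

Fix an integer $2\le M\le K$, and put $J=\lfloor K/M\rfloor$ and $w=MJ/K$. Independently for each observation, with probability $w$ set
$$y=M\big(k-1+\Phi(g)\big)/K,$$
and otherwise draw $y$ uniformly from $(w,1)$.

This operation maps $P_0$ to a null law and cannot increase total variation. For each $(\beta,\sigma)$ it produces a single-index model, since all the auxiliary randomness can be generated from one Gaussian variable. The response is uniform on $(0,1)$. As $\mathbb E[z\mid k,g]=\sigma_k\sqrt\tau g$,
$$\lambda=w\tau,\qquad \lambda_K=\chi_Mw\tau .$$

For Theorem 1, take $M=2$. Then $\chi_M>1/2$, $w\ge2/3$ and $J\ge K/3$. Also $nr^*\le2\sqrt3\max(\ell_J,\sqrt{JL})$. Apply Proposition 3(1) with $\tau$ a small multiple of $r^*\wedge1$.

For Theorem 2, choose $\rho'<\rho_1<\rho(\gamma,\kappa)$ and a fixed $M$ with $\chi_M>\max(1/2,\rho'/\rho_1)$. Then $w\to1$, and Proposition 3(2) applies.

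For the Corollary, use Proposition 3(2) with $J=1$ and $y=g$, which is a linear model. ∎

## 5. Arbitrary links with additive noise

We show that either the responses alone reveal the signal, or the slice condition holds automatically.

### 5.1 A test based on the responses

Let $k_*=\lfloor\log_2n\rfloor$, and define $t_k$ by $\mathbb P(|\xi|>t_k)=2^{-k}$. Let $\pi_k=\mathbb P(|y|>t_k)$, with empirical version $\hat\pi_k$. Put
$$D^2=\sum_{k=1}^{k_*}2^k(\pi_k-2^{-k})^2,$$
and define $\hat D$ in the same way from $\hat\pi$. Reject if
$$\hat\pi_1-\tfrac12>(\alpha n)^{-1/2}\qquad\text{or}\qquad n\hat D^2>k_*/\alpha.$$

Under any law,
$$\mathbb E\sum_k2^k(\hat\pi_k-\pi_k)^2\le\frac1n\sum_k2^k\pi_k\le\frac{k_*+\sqrt{2n}\,D}{n}.$$
By the Markov and Chebyshev inequalities, the level is at most $2\alpha$.

Put $A_0=100/\alpha^2$. If $nD^2>A_0k_*$, the same display gives $\mathbb P(\hat D<D/2)\le4/A_0+6/\sqrt{A_0}\le\alpha$. If $\pi_1-1/2>A_0/\sqrt n$, apply Chebyshev's inequality to $\hat\pi_1$. So the test has power at least $1-\alpha$ unless
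$$\pi_1-\tfrac12\le A_0/\sqrt n\qquad\text{and}\qquad nD^2\le A_0k_*. \tag{16}$$

**Lemma 4.** Fix $A_0$ and $K$. Uniformly over measurable $f$ satisfying (16), as $n\to\infty$, there is a number $b$ with $b^2\le C/\sqrt n$ and
$$\sqrt\lambda\le(1+o(1))|b|+\frac{C\log n}{\sqrt n},\qquad \sqrt{\lambda_K}\ge(\sqrt{\chi_K}-o(1))|b|-\frac{C\log n}{\sqrt n}.$$

*Proof.* Write $f$ for $f(z)$, and put
$$\omega=e^{-f^2/2},\qquad \delta=\mathbb E(1-\omega),\qquad h(t)=\mathbb E[\omega(\cosh(ft)-1)].$$
The function $h$ is even, nonnegative and nondecreasing in $|t|$, and $\int h\phi=\delta$. The density of $y$ is $p_y(t)=\phi(t)\mathbb E[\omega e^{ft}]$. Its even part is $\phi\,(1-\delta+h)$.

*Consequences of (16).* The function $u\mapsto\mathbb P(|u+\xi|>t_1)-1/2$ vanishes at zero, has positive second derivative there, and is strictly increasing in $|u|$. It is therefore at least $c(1-e^{-u^2/2})$. So $\delta\le C/\sqrt n$.

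Monotonicity of $h$ gives
$$\pi_k-2^{-k}=\int_{|t|>t_k}(h-\delta)\phi\ge2^{-k}(h(t_k)-\delta).$$
Put $T=t_{k_*}\le\sqrt{2\log n}$. The shell $t_{k-1}<|t|\le t_k$ has Gaussian measure $2^{-k}$. Hence
$$\int_{-T}^Th^2\phi\le\sum_{k=1}^{k_*}2^{-k}h(t_k)^2\le2\delta^2+2D^2\le\frac{C\log n}n. \tag{17}$$
Also,
$$\mathbb P(|y|>T)\le2^{-k_*}+2^{-k_*/2}D\le C\sqrt{\log n}/n. \tag{18}$$
Since $e^u\ge1+u$ and $\mathbb Ef^2\omega^2\le2\delta$,
$$p_y(t)/\phi(t)\ge1-\delta-T\sqrt{2\delta}=1-o(1)\qquad(|t|\le T). \tag{19}$$
In particular, $p_y\to\phi$ in $L^1$.

*Linearization.* Let $z'$ be $z$ clipped to $[-B,B]$, where $B=\sqrt{2\log n}$. Then $\mathbb Ez'=0$ and $\mathbb E(z-z')^2\le1/n$. So replacing $z$ by $z'$ changes $\sqrt\lambda$ and $\sqrt{\lambda_K}$ by at most $n^{-1/2}$. Put
$$q(t)=\phi(t)\,\mathbb E[z'\omega e^{ft}],\qquad b=\mathbb E[z'f\omega].$$
Then $\mathbb E[z'\mid y=t]=q(t)/p_y(t)$ and $b^2\le2\delta$. Moreover,
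$$q(t)/\phi(t)-bt=\mathbb E[z'(\omega-1)]+\mathbb E[z'\omega(e^{ft}-1-ft)].$$
Because $0\le e^u-1-u\le2(\cosh u-1)$, we obtain
$$|q(t)/\phi(t)-bt|\le B(\delta+2h(t)). \tag{20}$$

Split $\int q^2/p_y$ at $|t|=T$, and use $|q/p_y|\le B$ outside. By (19) and (20),
$$\Big(\int \frac{q^2}{p_y}\Big)^{1/2}\le B\,\mathbb P(|y|>T)^{1/2}+(1+o(1))\Big\{|b|+B\delta+2B\Big(\int_{-T}^Th^2\phi\Big)^{1/2}\Big\}.$$
With (17) and (18), this proves the bound on $\lambda$.

Let $I_1,\dots,I_K$ be the equal-probability intervals of $y$. By (20), $\int|q(t)-bt\phi(t)|\,dt\le3B\delta$. Hence
$$\sqrt{\lambda_K}\ge|b|\Big\{K\sum_k\Big(\int_{I_k}t\phi(t)\,dt\Big)^2\Big\}^{1/2}-3\sqrt KB\delta-n^{-1/2}.$$
Since $p_y\to\phi$ in $L^1$, the endpoints of the $I_k$ converge to the Gaussian quantiles. The expression in braces therefore tends to $\chi_K$. ∎

### 5.2 Proof of Theorem 3

**Upper bounds.** Combine the response test with the threshold test, taking $\alpha$ small. We need only consider alternatives satisfying (16).

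For part 1, suppose $\lambda\ge C(r_{\rm lin}+\log^2n/n)$ with $C$ large. Since $\lambda\le1$, this forces $n$ to be large. Lemma 4 gives $\lambda\le C_1/\sqrt n$, so $r_{\rm lin}=\ell_1/n$ once $C>C_1$. Since $\chi_2>1/2$, the lemma also gives $\lambda_2\ge\lambda/2$. Now apply (6) with $K=2$, using $2+\ell_2\lesssim\ell_1$.

For part 2, use (6) if $\ell_1\le\sqrt n$. Its condition $K\le cn$ holds because $1\ge\lambda\ge C\ell_1/n$. If $\ell_1>\sqrt n$, use part 1 and $\log^2n\lesssim\sqrt n$.

For part 3, let $\lambda\ge\rho's\log p/n$ with $\rho'>\rho(\gamma,0)$. Fix $K$ with $\chi_K>\max(1/2,\rho(\gamma,0)/\rho')$. Since $n\lambda\gg\log^2n$, Lemma 4 gives $\lambda_K\ge(\chi_K-o(1))\lambda$. Apply Section 3.3 with $H=d=\lceil\log\log p\rceil$. The combined risk is at most $3\alpha+o(1)$, where $\alpha$ is the arbitrary parameter of the response test.

**Lower bounds.** Take $J=1$ in Section 4.1, and put $y=g/\sqrt{1-\tau}$. Each alternative becomes an additive linear model with $\lambda=\tau$. Under $P_0$, the responses are i.i.d. $N(0,(1-\tau)^{-1})$. By Pinsker's inequality, this law is within total variation $O(\sqrt n\,\tau)$ of the additive null. Proposition 3 now gives the lower bound $c\,r_{\rm lin}$ and the lower bound in part 3. These two linear-model bounds are known [4, 8].

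For the term $\log n/n$, choose $t$ with $w:=\mathbb P(|z|>t)=\varepsilon/n$. Let
$$e(u)=\operatorname{sgn}(u)\mathbf 1_{|u|>t},\qquad f(z)=2t\,e(z).$$
With probability at least $1-\varepsilon$, all the $f(z_i)$ vanish. So every test has risk at least $1-\varepsilon$ against this alternative.

On the other hand, $\mathbb Ee(y)^2\le2w$ and $\mathbb E[z\,e(y)]\ge tw(1-w)$. By Cauchy–Schwarz,
$$\lambda\ge\frac{(\mathbb E[z\,e(y)])^2}{\mathbb Ee(y)^2}\ge\frac{t^2w}8\ge c\,\frac{\varepsilon\log n}{n}.$$
Taking the larger of the two lower bounds completes part 1. ∎
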